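# A Herstein theorem for Jacobi superalgebras, and Block superalgebras of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a simple unital Jacobi superalgebra over a field of characteristic different from 2. We prove that $[A,A]$ modulo its intersection with the center is a simple Lie superalgebra, except precisely for certain Grassmann algebras on at most three generators. We also prove a converse, and a version in characteristic 2. As an application, we place Xu's three classes of generalized Block algebras in one family with any number of even pairs and odd variables, and remove the auxiliary hypotheses from his simplicity theorems.

## 1. Introduction

Unless stated otherwise, $F$ is a field of characteristic $p\neq2$, possibly zero. Subspaces, ideals and modules are $\mathbb Z_2$-graded. Elements and maps in formulas are homogeneous. If $p=3$, the Lie superalgebra axioms include $[a,[a,a]]=0$.

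A *Jacobi superalgebra* is a unital associative supercommutative algebra $A\ne0$ with an even Lie superbracket satisfying
$$[a,bc]=[a,b]c+(-1)^{|a||b|}b[a,c]+D(a)bc,\qquad D(a):=[1,a].$$
These are also called contact or generalized Poisson superalgebras. The case $D=0$ is the Poisson case.

A *Jacobi ideal* is an ideal for both operations. We call $A$ *simple* if its only Jacobi ideals are $0$ and $A$. Put
$$A'=[A,A],\quad A''=[A',A'],\quad Z=\{z:[z,A]=0\},\quad S(A)=A'/(A'\cap Z).$$

### Previous results

Xu [X1] extended the algebras of Block [B] and Đoković–Zhao [DZ] to two classes of Lie algebras (I and II) and one class of Lie superalgebras (III). They are built from two or four commuting derivations in characteristic 0. He proved simplicity by a separate computation for each class, with extra hypotheses in Classes II and III. Su [Su] treated a further family with four derivations. All these brackets are Jacobi brackets, and in general they are not Poisson.

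The best general results known to me are analogues of Herstein's theorem on simple associative rings [H].

* Alahmadi and Alsulami [AA] proved that $S(A)$ is simple for a simple, purely even *Poisson* algebra with nonzero bracket in characteristic 0. Lie ideals of $A$ itself were treated earlier; see [GGK].
* Mashurov [M] extended this to Poisson $n$-Lie algebras in characteristic 0.
* Camacho, Cao, Omirov and Tan [CCOT] extended it to generalized Poisson $n$-Lie algebras with $n\ge3$, over algebraically closed fields of characteristic 0.

These theorems do not cover binary Jacobi brackets with $D\neq0$, superalgebras, or positive characteristic. For related work, see [G] on Jacobi algebras, [J, Sk] on Lie algebras of derivations, and [CK] on the linearly compact case.

### New results

If $z$ is an even unit, then $[a,b]_z=z^{-1}[za,zb]$ is another Jacobi bracket, with an isomorphic Lie superalgebra. Call $A$ **exceptional** if, for some such $z$, the algebra $(A,[\,,]_z)$ is a Grassmann algebra $\Lambda_K(\xi_1,\dots,\xi_s)$ over a field $K\supseteq F$, with $0\le s\le3$ and a $K$-bilinear Poisson bracket
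$$[\xi_i,\xi_j]_z=\delta_{ij}c_i,\qquad c_i\in K^\times .$$

**Theorem A.** *For a Jacobi superalgebra $A$, the following are equivalent.*

1. *$A$ is simple and not exceptional.*
2. *$S(A)$ is a simple Lie superalgebra, and $A''$ generates the unit ideal of the associative algebra $A$.*

*When they hold, $A''=A'$, and every subspace $U\subseteq A$ with $[A',U]\subseteq U$ either lies in $Z$ or contains $A'$. If $A$ is exceptional, $S(A)$ is not simple.*

No finiteness assumption is made, and $A$ may have nilpotent elements. Proposition 8 gives a version for $p=2$. Working with graded ideals loses nothing, since a simple Lie superalgebra has no nontrivial ungraded ideals either [Sch, Ch. II, §2].

For the application, fix $m\ge1$ and $n\ge0$, an additive subgroup $\Gamma\subseteq F^{2m}$, and a subset $J\subseteq\{1,\dots,2m\}$. Let $e_i$ be the standard basis of $F^{2m}$. Choose vectors
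$$\sigma,\mu_1,\dots,\mu_n\in F^{2m},\qquad \beta_k\in Fe_{2k-1}+Fe_{2k}\quad(1\le k\le m)$$
such that all $\beta_k-\sigma$ and $2\mu_j-\sigma$ belong to $\Gamma$.

Let $O=F[t_i:i\in J]$, with the relations $t_i^p=0$ imposed if $p>0$. Write $x^\alpha$ for the basis of the group algebra $F[\Gamma]$, and put
$$R=F[\Gamma]\otimes O,\qquad A=R\otimes\Lambda(\theta_1,\dots,\theta_n).$$
Define commuting even derivations by
$$\partial_ix^\alpha=\alpha_ix^\alpha,\qquad\partial_it_j=\delta_{ij},\qquad\partial_i\theta_j=(\mu_j)_i\theta_j.$$
With $\nabla_i=\partial_i-\sigma_i$, set
$$[u,v]=\sum_{k=1}^m x^{\beta_k-\sigma}\big(\nabla_{2k-1}u\,\nabla_{2k}v-\nabla_{2k}u\,\nabla_{2k-1}v\big)-(-1)^{|u|}\sum_{j=1}^n x^{2\mu_j-\sigma}\,\partial_{\theta_j}u\,\partial_{\theta_j}v.\tag{1}$$
The $\partial_i$ are $F$-linearly independent on $R$ exactly when
$$\Gamma\cup\{e_i:i\in J\}\ \text{ spans }F^{2m}.\tag{N}$$

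**Theorem B.** *Formula (1) is a Jacobi bracket. Assume (N), and put $\rho=\sigma+\sum_k\beta_k-\sum_j\mu_j$.*

* *(a) $S(A)$ is simple.*
* *(b) $Z=Fx^\sigma$ if $\sigma\in\Gamma$, and $Z=0$ otherwise.*
* *(c) $A'=A$ if $\rho\notin\Gamma$, or if $p=0$ and $J\ne\emptyset$. Otherwise $A'$ is spanned by all monomials except $x^\rho\big(\prod_{i\in J}t_i^{p-1}\big)\theta_1\cdots\theta_n$.*

Xu's Classes I, II and III have $(m,n)=(1,0)$, $(2,0)$ and $(1,1)$. For $\sigma=0$ one gets algebras of Hamiltonian type; compare [X2].

There are non-Poisson examples for every $(m,n)$. For instance, take $p=0$, $\Gamma=\{\alpha\in\mathbb Z^{2m}:\sum\alpha_i\text{ even}\}$, $\sigma=e_1$, $\beta_k=e_{2k-1}$ and $\mu_j=e_1/2$. Then $Z=0$, so no bracket $[\,,]_z$ is Poisson.

**Corollary C.** *Let $p=0$, and use the notation of [X1], recalled in §5.*

* *(a) In Class II, $[\mathcal B_4,\mathcal B_4]$ is simple for every $\alpha_0\in\Gamma$ whenever (N) holds. It equals $\mathcal B_4$ if $J\neq\emptyset$ or $\rho\notin\Gamma$.*
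* *(b) In Class III, for every $\alpha_0\in\Gamma$, the superalgebra $\tilde{\mathcal C}$ is simple if and only if $\varepsilon=1$ or (N) holds.*

Part (a) drops Xu's hypotheses (1.16) and (1.17). It also weakens his (1.15), which requires $\Gamma$ to meet every coordinate axis nontrivially. Part (b) replaces his hypotheses $\alpha_0\ne0$ and (1.29) by an exact criterion. For example, the group $\Gamma_0=\{(a+b\sqrt2,a-b\sqrt2):a,b\in\mathbb Z\}\subset\mathbb R^2$ violates (1.29), and $\Gamma_0\times\Gamma_0$ violates (1.15), but both satisfy (N).

The proof of Theorem A starts from Herstein's observation that $[[U,U],A]\subseteq U$. We interpret it as the vanishing of a first-order differential operator on $[U,U]$. We then show that a first-order operator vanishing on a noncentral $A'$-submodule is zero.

## 2. Differential operators and rank

Identify elements of $A$ with multiplication operators. Write $\circ$ for composition and $[\![\,,]\!]$ for the supercommutator of operators. Define
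$$X_a=\operatorname{ad}_a+D(a),\qquad H_a=X_a-aD,\qquad T_a=H_a-2D(a).$$
The operators $X_a$, $D=X_1$ and $H_a$ are superderivations. The operation
$$\{a,b\}:=H_a(b)=[a,b]+D(a)b-aD(b)$$
is super skew-symmetric, hence a biderivation. Therefore
$$H_{fg}=fH_g+(-1)^{|f||g|}gH_f,\qquad T_{fg}=T_f\circ g+(-1)^{|f||g|}T_g\circ f.\tag{2}$$
The second identity follows from the first and $H_f\circ g=\{f,g\}+(-1)^{|f||g|}gH_f$. We also have
$$\operatorname{ad}_a=T_a+D\circ a,\qquad [\![X_a,X_b]\!]=X_{[a,b]}.\tag{3}$$
The last identity is the derivation part of $[\![\operatorname{ad}_a,\operatorname{ad}_b]\!]=\operatorname{ad}_{[a,b]}$.

Let $\mathcal X=\sum_aAX_a\subseteq\operatorname{Der}A$. This module is generated by $D$ and the $H_a$, and is closed under supercommutators. The Jacobi ideals are exactly the $\mathcal X$-stable associative ideals.

**Symbols.** Regard an $A$-module $N$ as a bimodule by the sign rule. For an $F$-linear map $P:A\to N$ and $f\in A$, put
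$$P^f(a)=P(fa)-(-1)^{|P||f|}fP(a).$$
As usual, only $0$ has order $\le-1$, and $P$ has *order $\le k$* if every $P^f$ has order $\le k-1$. Operators of order $\le0$ are the maps $a\mapsto P(1)a$. Derivations $A\to N$ have order $\le1$.

Let $G_k(N)$ be the space of operators of order $\le k$ modulo those of order $\le k-1$. Then
$$G_0(N)=N,\qquad G_1(A)=\operatorname{Der}A,$$
and the class of $\operatorname{ad}_a$ in $G_1(A)$ is $X_a$. Composition makes $G(A)=\bigoplus_kG_k(A)$ a supercommutative algebra and $G(N)$ a right $G(A)$-module.

The operation $P\mapsto P^f$ induces maps $G_k(N)\to G_{k-1}(N)$. For $\omega\in G(N)$, $Y\in\operatorname{Der}A$ and even $d\in A$,
$$(\omega Y)^f=\omega\,Y(f)+(-1)^{|Y||f|}\omega^fY,\qquad(\omega d)^f=\omega^fd.\tag{4}$$

**Rank.** Throughout, $\mathfrak m$ denotes a maximal associative ideal. It contains all odd elements, and $A/\mathfrak m$ is a field.

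For a submodule $\mathcal E\subseteq\operatorname{Der}A$, its *rank at $\mathfrak m$* is the superdimension $(r|s)$ over $A/\mathfrak m$ of its image in $\operatorname{Hom}_F(A,A/\mathfrak m)$. Its *weight* is
$$w_{\mathfrak m}(\mathcal E)=2r+s.$$
Infinite values are allowed.

For finite $r'\le r$ and $s'\le s$, there is a *frame* of size $(r'|s')$. This consists of $r'$ even and $s'$ odd elements $Y_i\in\mathcal E$, elements $f_i\in A$ of the same parities, and an even $d\notin\mathfrak m$, such that
$$Y_i(f_j)=\delta_{ij}d.$$
To obtain one, choose $Y_i$ with independent images and $f_j$ making $(Y_i(f_j))$ invertible modulo $\mathfrak m$. Invert this matrix over the local ring $A_{\mathfrak m}$ and clear denominators.

**Lemma 1.** *Let $\omega\in G_k(N)$ satisfy $\omega\mathcal E=0$. If $w_{\mathfrak m}(\mathcal E)>k$ for all $\mathfrak m$, then $\omega=0$.*

*Proof.* Fix $\mathfrak m$. Choose a frame and nonnegative integers $\nu_i$ with sum $k+1$, where $\nu_i\le2$ for even $Y_i$ and $\nu_i\le1$ for odd $Y_i$.

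For a multi-index $0\le c\le\nu$, obtain $\omega_c$ from $\omega$ by applying $(\cdot)^{f_1}$ exactly $c_1$ times, then $(\cdot)^{f_2}$ exactly $c_2$ times, and so on. Apply the same operations to $\omega Y_i=0$. By (4), whenever $c_i>0$,
$$c_i\,\omega_{c-e_i}\,d=\pm\,\omega_cY_i.$$
Here $c_i\in\{1,2\}$ is invertible in $F$. Moreover $\omega_\nu=0$, since it has degree $-1$. Descending induction gives $\omega d^{k+1}=0$. Thus the annihilator of $\omega$ lies in no maximal ideal. ∎

## 3. Simple algebras of small rank

In this section $A$ is simple. The first lemma adapts standard arguments for differentially simple rings.

**Lemma 2.**

* *(a) An even element $d\notin\mathfrak m$ is not a zero divisor.*
* *(b) Suppose $\mathcal X$ has finite rank at $\mathfrak m$, and $(Y_i,f_i,d)$ is a frame of that size. Then $dY=\sum_iY(f_i)Y_i$ for all $Y\in\mathcal X$.*

*Proof.* For an ideal $I$, let $\tilde I=\{g:d^kg\in I\text{ for some }k\}$. Suppose $I\subseteq\mathfrak m$ and $d\,\mathcal X(I)\subseteq I$. The Leibniz rule shows that $\tilde I$ is $\mathcal X$-stable. Since $\tilde I\subseteq\mathfrak m$, it is zero. Taking $I=0$ proves (a).

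For (b), let $\mathcal K$ consist of the elements of $\mathcal X$ that kill all $f_i$. For every $W\in\mathcal X$,
$$dW-\sum_iW(f_i)Y_i\in\mathcal K.\tag{5}$$
So it suffices to prove $\mathcal K=0$.

Let $I$ be the ideal generated by $\mathcal K(A)$. The images of the $Y_i$ span the image of $\mathcal X$, so $I\subseteq\mathfrak m$. For $Y\in\mathcal K$ and $a\in A$, put $W=[\![X_a,Y]\!]$. Then $W(f_i)=\pm Y(X_af_i)\in I$, and (5) gives $dW(A)\subseteq I$. Hence
$$dX_a(Yg)=dW(g)\pm dY(X_ag)\in I\qquad(g\in A).$$
Thus $d\,\mathcal X(I)\subseteq I$, and $I=0$ by the first paragraph. ∎

**Lemma 3.**

* *(a) If $\mathcal X$ has rank $(1|0)$ at some $\mathfrak m$, then $A'=A$.*
* *(b) If $Z\ne0$, the even rank of $\mathcal X$ at each $\mathfrak m$ is an even number or is infinite.*

*Proof.* (a) Take a frame $(Y,f,d)$. Since $f$ is even, $H_f(f)=0$, so $H_f=0$ by Lemma 2. Then $H_g(f)=0$, and hence $H_g=0$, for every $g$. It follows that
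$$[1,ga]-[g,a]=2D(g)a.$$
So $A'$ contains the ideal generated by $D(A)$. This ideal is nonzero and contains $\mathcal X(A)$, because $\mathcal X=AD$. Therefore it equals $A$.

(b) Since $X_a(z)=D(a)z$ for $z\in Z$, the ideal $AZ$ is a Jacobi ideal. Thus $Z$ contains an even $z\notin\mathfrak m$. From $X_z=0$ we get $zD=-H_z$. The even part of the image of $\mathcal X$ is therefore spanned by the $H_f$ with $f$ even. Its dimension is the rank of the alternating form induced by $\{\,,\}$ on $(A/\mathfrak m)\otimes_FA_{\bar0}$. ∎

**Lemma 4.** *If $\mathcal X$ has rank $(0|s)$ with $s\le3$ at some $\mathfrak m$, then $A$ is exceptional.*

*Proof.* **The associative algebra.** Take a frame of size $(0|s)$. On $B=A[d^{-1}]\supseteq A$, put $\partial_i=d^{-1}Y_i$. By Lemma 2, $B\mathcal X=\bigoplus_iB\partial_i$. The element $[\![\partial_i,\partial_j]\!]$ of this module kills every $f_k$, so it is zero.

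Let $K=\bigcap_i\ker\partial_i\subseteq B$. Repeated use of $b=\partial_i(f_ib)+f_i\partial_i(b)$ gives
$$B=K\otimes\Lambda(f_1,\dots,f_s).$$
For $c\in K$, the set $\{a\in A:ac\in A\}$ is a nonzero Jacobi ideal, so $c\in A$. If $c\ne0$, then $cA$ is also a nonzero Jacobi ideal, so $c$ is a unit. Thus $K$ is a purely even field, $A=\Lambda_K(f_1,\dots,f_s)$, and the bracket is $K$-bilinear.

**A central unit.** The module $\mathcal M=\sum_aA\operatorname{ad}_a$ is closed under supercommutators. The symbol map $\mathcal M\to\mathcal X$ is surjective and preserves them. Its kernel $\mathcal M\cap A$ is a Jacobi ideal, since $[\![\operatorname{ad}_a,g]\!]=X_a(g)$. Evaluating at $1$ shows that this kernel lies in $AD(A)$. As the even rank is zero, $AD(A)\subseteq\mathfrak m$, so the kernel is zero.

Hence the $\partial_i$ lift to an $A$-basis $\tilde\partial_i$ of $\mathcal M$ with $[\![\tilde\partial_i,\tilde\partial_j]\!]=0$. The even element
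$$z=\tilde\partial_1\cdots\tilde\partial_s(f_s\cdots f_1)\in1+\mathfrak m$$
is killed by $\mathcal M$, so it is a central unit. Then $[a,b]_z=X_{za}(b)$ is a Poisson bracket with the same module $\mathcal X$. Replace the bracket by this one. By the rank assumption, it induces a nondegenerate symmetric form on $\mathfrak m/\mathfrak m^2$.

**Normal form.** If $s>0$, choose an odd $\theta$ with $[\theta,\theta]=c(1+h)$, where $c\in K^\times$ and $h\in\mathfrak m$. Then $[\theta,h]=0$. Since $h$ is nilpotent and $p\neq2$, we can form $\xi=(1+h)^{-1/2}\theta$, and $[\xi,\xi]=c$.

The derivation $\partial=c^{-1}\operatorname{ad}_\xi$ satisfies $\partial\xi=1$ and $\partial^2=0$. Extend $\xi$ to odd generators $\xi,\theta_2,\dots,\theta_s$, and replace each $\theta_j$ by $\theta_j-\xi\partial\theta_j$. Then $\ker\partial=\Lambda_K(\theta_2,\dots,\theta_s)$ is a Poisson subalgebra with nondegenerate form. Induction on $s$ gives the required generators. ∎

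Consequently, a simple nonexceptional $A$ has the following properties.

* **(R1)** At no $\mathfrak m$ does $\mathcal X$ have rank $(0|s)$ with $s\le3$. In particular, $\mathcal X\neq0$.
* **(R2)** Either $A'=A$, or $w_{\mathfrak m}(\mathcal X)\ge3$ for all $\mathfrak m$.
* **(R3)** Either $Z=0$, or $w_{\mathfrak m}(\mathcal X)\ge4$ for all $\mathfrak m$.

## 4. Proof of Theorem A

In Lemmas 5–7, $A$ is simple and not exceptional. Call a subspace $V$ *invariant* if $[A',V]\subseteq V$, and *noncentral* if $V\not\subseteq Z$.

**Lemma 5.**

* *(a) An operator $P:A\to N$ of order $\le2$ that vanishes on $A'$ is zero.*
* *(b) A nonzero associative ideal $I$ stable under all $X_a$ with $a\in A'$ equals $A$.*

*Proof.* (a) We may assume $A'\ne A$. Suppose $P\neq0$ has exact order $k\le2$, with nonzero class $\bar P\in G_k(N)$. Since $P\circ\operatorname{ad}_a=0$ for all $a$, we have $\bar P\mathcal X=0$. This contradicts Lemma 1 and (R2).

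(b) For $g\in I$, the operator $a\mapsto[g,a]+I$ has order $\le1$ and vanishes on $A'$. By (a) it is zero, so $I$ is a Jacobi ideal. ∎

**Lemma 6.** *Let $V$ be a noncentral invariant subspace. Then every operator $A\to N$ of order $\le1$ that vanishes on $V$ is zero. Moreover, $\sum_{v\in V}AX_v=\mathcal X$.*

*Proof.* Put $\mathcal E=\sum_{v\in V}AX_v$. Since $X_a(v)=[a,v]+D(a)v$, Lemma 5(b) gives $AV=A$. Thus for each $\mathfrak m$ there is an even $z\in V\setminus\mathfrak m$.

*Step 1: $w_{\mathfrak m}(\mathcal E)\ge1$ for all $\mathfrak m$.* Suppose first that $\mathcal E=0$. Then $[v,b]=-D(v)b$ for $v\in V$ and $b\in A$. Take $z$ as above. From $0=[z,z]=-D(z)z$ and Lemma 2(a), we get $D(z)=0$, so $z$ is central. Now $0=[v,z]=-D(v)z$ gives $D(v)=0$ for all $v\in V$. Thus $V\subseteq Z$, a contradiction.

The ideal generated by $\mathcal E(A)$ is therefore nonzero. By (3) it is stable under $X_a$ for $a\in A'$, so it equals $A$. This proves the claim.

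*Step 2: a relation on symbols.* Let $P$ have order $\le1$ and vanish on $V$, and let $\bar P\in G_1(N)$ be its class. For $v\in V$, the operator $P\circ\operatorname{ad}_v$ has order $\le2$ and vanishes on $A'$. It is zero by Lemma 5(a). Hence
$$\bar P\mathcal E=0.\tag{6}$$

*Step 3: $w_{\mathfrak m}(\mathcal E)\ge2$ for all $\mathfrak m$.* Otherwise $\mathcal E$ has rank $(0|1)$ at some $\mathfrak m$. Take a frame $(Y,f,d)$, with $Y$ and $f$ odd. Consider
$$P_0:A\to\mathcal X/\mathcal E,\qquad P_0(a)=X_a+\mathcal E.$$
By (2), this operator has order $\le1$, and $\bar P_0^{\,g}=H_g+\mathcal E$. It vanishes on $V$, so $\bar P_0Y=0$ by (6). Applying $(\cdot)^f$ and then $(\cdot)^g$ gives
$$\bar P_0^{\,g}\,d=\bar P_0^{\,f}\,Y(g).$$
Thus $dH_g\in\mathcal E+AH_f$ for every $g$. Also $zD=X_z-H_z$, with $X_z\in\mathcal E$ and $z\notin\mathfrak m$. So the image of $\mathcal X$ at $\mathfrak m$ is spanned by the two odd elements $Y$ and $H_f$. This contradicts (R1).

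*Step 4: conclusion.* For $P$ as in Step 2, Lemma 1 and (6) now give $\bar P=0$. So $P$ has order $\le0$ and vanishes on $AV=A$. Applying this to $P_0$ gives $\mathcal E=\mathcal X$. ∎

**Lemma 7.** *If $U$ is a noncentral invariant subspace, then so is $[U,U]$.*

*Proof.* Invariance follows from the Jacobi identity. If $[U,U]=0$, each $\operatorname{ad}_u$ with $u\in U$ vanishes on $U$. Lemma 6 then gives $U\subseteq Z$, a contradiction.

Suppose $0\ne[U,U]\subseteq Z$. The inclusions
$$[U,A]\subseteq A',\qquad[U,A']\subseteq U,\qquad[U,U]\subseteq Z$$
show that any product of four operators $\operatorname{ad}_u$ with $u\in U$ is zero. By Lemma 6, their symbols generate $\mathcal X$, so $\mathcal X^4=0$ in $G(A)$.

By (R3) and Lemma 1, $\mathcal X^{k+1}=0$ implies $\mathcal X^k=0$ for $k=3,2,1$. Thus $\mathcal X=0$, contradicting (R1). ∎

**Condition 1 implies condition 2 and the assertion on subspaces.** Let $U$ be noncentral and invariant, and let $\pi:A\to A/U$ be the projection. Make $N=\operatorname{Hom}_F(A,A/U)$ an $A$-module by $(\phi f)(b)=\phi(fb)$. Define
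$$Q:A\to N,\qquad Q(a)=\pi\circ\operatorname{ad}_a.$$
By (3),
$$Q(a)=\pi\circ T_a+(\pi\circ D)a.$$
The first summand is a derivation $A\to N$ by (2), and the second has order $\le0$. Hence $Q$ has order $\le1$.

The Jacobi identity gives
$$[[U,U],A]\subseteq[U,[U,A]]\subseteq[U,A']\subseteq U.$$
So $Q$ vanishes on $[U,U]$. Lemmas 6 and 7 give $Q=0$, which says that $A'\subseteq U$.

The invariant subspace $A'$ is noncentral. Otherwise every $\operatorname{ad}_a$ would vanish on $A'$, and hence on $A$ by Lemma 5(a), contradicting (R1). By Lemma 7, $A''$ is noncentral and invariant, so $A''=A'$. Thus $S(A)$ is nonabelian, and the assertion on invariant subspaces shows that it is simple. Finally, $AA''=A$ by Lemma 5(b).

**Exceptional algebras.** We may use the Poisson bracket in the definition. If $s\le1$, then $A'\subseteq K\subseteq Z$, so $S(A)=0$.

Let $s=2$ or $3$, and let $\Lambda^i$ denote the component of degree $i$. We have $[\Lambda^i,\Lambda^j]\subseteq\Lambda^{i+j-2}$ and $[\Lambda^2,\Lambda^3]=0$. Also $[\xi_j,\xi_j\xi_i]=c_j\xi_i$ for $i\ne j$. Hence
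$$\Lambda^{\le1}\subseteq A'\subseteq\Lambda^{\le2}.$$
The image of $\Lambda^{\le1}$ is a nonzero abelian ideal of $S(A)$, so $S(A)$ is not simple.

**Condition 2 implies condition 1.** By the preceding paragraph, $A$ is not exceptional.

We first show that the elements $X_a(f)$, with $a\in A'$ and $f\in A$, generate the unit ideal. Suppose they all lie in some $\mathfrak m$. Then
$$[a,b]\equiv-D(a)b\pmod{\mathfrak m}\qquad(a\in A',\ b\in A).$$
Since $A''\not\subseteq\mathfrak m$, there is an even $z\in A'\setminus\mathfrak m$. From $[z,z]=0$ we get $D(z)\in\mathfrak m$, so $[z,A]\subseteq\mathfrak m$. Taking $b=z$ gives $D(A')\subseteq\mathfrak m$. Hence $A''\subseteq\mathfrak m$, a contradiction.

Now let $I$ be a Jacobi ideal. The image of $I\cap A'$ in $S(A)$ is $S(A)$ or $0$. In the first case $A'\subseteq I+Z$, so $A''\subseteq I$ and $I=A$. In the second case $[I,A]\subseteq Z$, so $[I,A']=0$. Then
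$$0=[a,fg]=X_a(f)g\qquad(a\in A',\ f\in A,\ g\in I),$$
and $I=0$. This completes the proof of Theorem A. ∎

The requirement $AA''=A$ cannot be omitted, because $S(A\times F)\cong S(A)$ when $F$ has the zero bracket.

**Proposition 8.** *Let $p=2$, and let $A$ be a simple, purely even Jacobi algebra with alternating bracket. Suppose $\mathcal X$ has rank at least 3 at every maximal ideal. Then $S(A)$ is simple, and every invariant subspace is central or contains $A'$.*

*Proof.* Redefine the weight to be the rank. Lemma 1 holds with all $\nu_i\le1$. Lemmas 2 and 3(b) do not use the characteristic. The hypothesis gives (R2), and together with Lemma 3(b) it gives (R3).

In Step 3 of Lemma 6, $Y$ and $f$ are now even. The same computation shows that $\mathcal X$ has rank at most 2, contradicting the hypothesis. Elsewhere (R1) is used only through $\mathcal X\ne0$. The rest of the proof is unchanged. ∎

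The bound 3 is sharp. In characteristic 2, consider $F[t]/(t^2)$ with bracket $a\partial_tb-b\partial_ta$, and the Poisson algebra $F[x,y]/(x^2,y^2)$ with $[x,y]=1$. They are simple, of ranks 1 and 2, and both have abelian $S(A)$.

## 5. Block superalgebras

### Proof of Theorem B

**The Jacobi identity.** Let $\hat A$ be the tensor product of the group algebra of $F^{2m}$, the algebra $O$, and $\Lambda(\xi_1,\dots,\xi_n)$. Define $\partial_i$ on the $x^\alpha$ and $t_j$ as before, with $\partial_i\xi_j=0$. Put
$$\langle f,g\rangle=\sum_kx^{\beta_k}\big(\partial_{2k-1}f\,\partial_{2k}g-\partial_{2k}f\,\partial_{2k-1}g\big)-(-1)^{|f|}\sum_j\partial_{\xi_j}f\,\partial_{\xi_j}g.$$
For two commuting derivations of a commutative algebra, any function multiple of their Jacobian is a Poisson bracket. Since $\beta_k$ lies in the $k$-th coordinate plane, $\hat A$ is a tensor product of $m$ such Poisson algebras and the standard Grassmann Poisson superalgebra. Hence $\langle\,,\rangle$ is a Poisson bracket.

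Embed $A$ in $\hat A$ by $\theta_j=x^{\mu_j}\xi_j$. Then (1) reads
$$[u,v]=x^\sigma\langle x^{-\sigma}u,x^{-\sigma}v\rangle,$$
so it is a Jacobi bracket. For this bracket,
$$D=\sum_kx^{\beta_k-\sigma}(\sigma_{2k}\partial_{2k-1}-\sigma_{2k-1}\partial_{2k}).$$
The value $X_u(v)$ is obtained from (1) by replacing $\nabla_iv$ with $\partial_iv$. The value $H_u(v)$ is obtained by also replacing $\nabla_iu$ with $\partial_iu$.

**(a)** By (N), for each $i$ there are finitely many $g_l,h_l\in R$ with
$$\sum_lh_l\,\partial_j(g_l)=\delta_{ij}\qquad(1\le j\le2m).\tag{7}$$
Indeed, one can use pairs $(g_l,h_l)$ of the forms $(x^\alpha,cx^{-\alpha})$ and $(t_j,c)$, with $c\in F$.

Write $\{i,i'\}=\{2k-1,2k\}$. Then $\sum_lh_lH_{g_l}=\pm x^{\beta_k-\sigma}\partial_{i'}$. Hence $\mathcal X$ contains every $\partial_i$. Considering $H_{\theta_j}$ shows that it also contains every $\partial_{\theta_j}$.

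A nonzero Jacobi ideal is stable under the $\partial_{\theta_j}$, so it meets $R$ nontrivially. On $R$, the $\partial_i$ are commuting locally finite operators with eigenvalues in $F$. The ideal therefore contains a common eigenvector. Such a vector is a nonzero multiple of some $x^\alpha$, hence a unit. Thus $A$ is simple.

Since $\partial_1(R)$ contains a unit, $\mathcal X$ has positive even rank. In an exceptional algebra, $\mathcal X$ consists of $K$-linear derivations of a Grassmann algebra and has even rank zero. So $A$ is not exceptional, and Theorem A applies.

**(b)** If $u$ is central, then $X_u=0$. Evaluating on the $g_l$ in (7) gives $\nabla_iu=0$ for all $i$. Evaluating on the $\theta_j$ then gives $\partial_{\theta_j}u=0$ for all $j$. Conversely, these equations make $u$ central by (1). Their solution space is $Fx^\sigma$ if $\sigma\in\Gamma$, and zero otherwise.

**(c)** We have $T_g(a)=[g,a]-[1,ga]$ and $[1,g]=-\frac12T_g(1)$. Hence $A'=\sum_gT_g(A)$.

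Put $\lambda=\sigma+\sum_k\beta_k$. For $i\in\{2k-1,2k\}$ we have $(\beta_k-\sigma)_i-\lambda_i=-2\sigma_i$. Using this and the Leibniz rule, we obtain
$$\begin{aligned}T_g(a)={}&\sum_k(\partial_{2k}-\lambda_{2k})\big(x^{\beta_k-\sigma}\partial_{2k-1}(g)\,a\big)-\sum_k(\partial_{2k-1}-\lambda_{2k-1})\big(x^{\beta_k-\sigma}\partial_{2k}(g)\,a\big)\\&+\sum_j\partial_{\theta_j}\big(x^{2\mu_j-\sigma}\partial_{\theta_j}(g)\,a\big).\end{aligned}$$
In particular, (7) gives
$$\sum_lT_{g_l}(h_la)=\pm(\partial_{i'}-\lambda_{i'})(x^{\beta_k-\sigma}a).$$
Together with the case $g=\theta_j$, these formulas show that
$$A'=\sum_i(\partial_i-\lambda_i)A+\sum_j\partial_{\theta_j}A.$$

The second sum is spanned by the monomials that omit at least one $\theta_j$. On the coefficient of $\theta_1\cdots\theta_n$, the operator $\partial_i-\lambda_i$ acts as $\partial_i-\rho_i$.

If $\alpha\ne\rho$, some $\partial_i-\rho_i$ is bijective on $x^\alpha O$, being a nonzero scalar plus a locally nilpotent operator. If $\rho\in\Gamma$, the sum of their images on $x^\rho O$ is $x^\rho\sum_{i\in J}\partial_{t_i}O$. This is all of $x^\rho O$ when $p=0$ and $J\ne\emptyset$. Otherwise it omits exactly the monomial $x^\rho\prod_{i\in J}t_i^{p-1}$. ∎

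### Proof of Corollary C

Embed Xu's group $\Gamma$ in $F^2$ or $F^4$ by his homomorphisms $\varphi_i$, and put $J=\{i:\mathcal J_i=\mathbb N\}$. Write $a_i=\varphi_i(\alpha_0)$. His brackets [X1, (1.13), (1.18), (1.24)–(1.26)] are the following cases of (1).

| Class | $(m,n)$ | Parameters |
|---|---|---|
| I | $(1,0)$ | $\sigma=\beta_1=(0,1)$ |
| II | $(2,0)$ | $\sigma=\beta_2=(0,0,-a_3,-a_4)$, $\ \beta_1=(a_1,a_2,0,0)$ |
| III | $(1,1)$ | $\sigma=\beta_1=(0,\varepsilon)$, $\ \mu_1=(\alpha_0+\sigma)/2$ |

In Class III, $\varepsilon\in\{0,1\}$, $\partial_1\ne0$ on $R$, and Xu's $v_{[1]}$ is our $v\theta$, where $\theta=\theta_1$. Read $x^\sigma$ as $0$ if $\sigma\notin\Gamma$. Xu's algebras are
$$\mathcal B_4=A/Fx^\sigma,\qquad\tilde{\mathcal C}=(A_{\bar0}+[A_{\bar0},A_{\bar1}])/Fx^\sigma=A'/Fx^\sigma.$$
The last equality holds because $[A_{\bar1},A_{\bar1}]=A_{\bar0}$. Theorem B now proves (a), and proves (b) when (N) holds.

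Suppose (N) fails in Class III. Then $\partial_2=c\,\partial_1$ on $R$ for some $c\in F$. On $A$ we have
$$\partial_2=c\,\partial_1+\tfrac\varepsilon2\,\theta\partial_\theta.$$

If $\varepsilon=0$, then $[A_{\bar0},A]=0$. So $\tilde{\mathcal C}$ is abelian and is not simple.

If $\varepsilon=1$, then
$$D=\partial_1,\qquad H_\theta=x^{\alpha_0}\partial_\theta-\tfrac12\theta\partial_1.$$
Thus $\mathcal X=A\partial_1+A\partial_\theta$, and this module contains $\partial_2$. The eigenvector argument in the proof of Theorem B(a) shows that $A$ is simple. Since $\partial_1(R)$ contains a unit, the even rank of $\mathcal X$ is 1. Hence $A$ is not exceptional, and $Z=0$ by Lemma 3(b). Therefore $\tilde{\mathcal C}=S(A)$, which is simple by Theorem A. ∎
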